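\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand*\defn{\textbf}
\newcommand*\cE{\mathcal E}
\newcommand*\cC{\mathcal C}
\newcommand*\cH{\mathcal H}
\newcommand*\bA{\mathbb A}
\newcommand*\bB{\mathbb B}
\newcommand*\bF{\mathbb F}
\newcommand*\bM{\mathbb M}
\newcommand*\bN{\mathbb N}
\newcommand*\bT{\mathbb T}
\newcommand*\bU{\mathbb U}
\newcommand*\LO{\mathrm{LO}}
\newcommand*\WO{\mathrm{WO}}
\newcommand*\Loo{\mathcal L_{\omega_1\omega}}
\newcommand*\sd{\mathbin{\triangle}}
\DeclareMathOperator\Aut{Aut}

\begin{document}

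\title{Interpretability criteria for structurable equivalence relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen and Kechris showed that all $\sigma$-structurable countable Borel equivalence relations are smooth exactly when $\sigma$ interprets the theory of a finite nonempty subset, and they asked whether every elementary class has a criterion of this kind. We show that, modulo null sets, smoothness is the only nontrivial property closed under Borel reducibility that has one. This follows from a purely Borel theorem: a class with a criterion contains all aperiodic relations as soon as it contains the aperiodic treeable ones that are built from hyperfinite relations by index two extensions and increasing unions. In particular, the classification also holds without discarding null sets, unless the union problem for hyperfiniteness has a treeable counterexample.
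\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

\noindent\textbf{(A)} Let $\cE$ be the class of countable Borel equivalence relations. By a \defn{theory} we mean an $\Loo$-sentence $\sigma$ in a countable relational language. A relation $E\in\cE$ is \defn{$\sigma$-structurable} if each of its classes can be made into a model of $\sigma$, in a Borel way. The class of such relations is denoted by $\cE_\sigma$, and classes of this form are called \defn{elementary}. The smooth, hyperfinite, treeable and compressible relations each form an elementary class.

Write $\tau\to_I\sigma$ if $\sigma$ \defn{interprets} $\tau$, i.e., there are $\Loo$-formulas which define, in every countable model of $\sigma$, a model of $\tau$ with the same universe. We say that a theory $\tau$ is a \defn{criterion} for a class $\cC\subseteq\cE$ if, for every theory $\sigma$,
\[
\cE_\sigma\subseteq\cC\iff\tau\to_I\sigma .
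\]
In these terms, the answer given by Chen and Kechris \cite[Theorem~1.10 and Appendix~B]{CK} to a question of Marks reads as follows.

\begin{theorem}[Chen--Kechris]\label{thm:CK}
The theory of a finite nonempty subset is a criterion for the class of smooth countable Borel equivalence relations.
\end{theorem}

They asked in \cite[Section~9.3]{CK} whether every elementary class has a criterion. The closest later result that we know of is due to Banerjee and Chen \cite{BC}: $\cE_\sigma\subseteq\cE_\tau$ iff $\tau$ is interpretable in the expansion of $\sigma$ by a countable separating family and a countable family of Lusin--Novikov functions. The question is thus when this auxiliary structure can be eliminated, as it is in Theorem~\ref{thm:CK}.

Our first result determines how far Theorem~\ref{thm:CK} extends when null sets are ignored. For $\cC\subseteq\cE$, let $\cC^m$ consist of all $(X,E)\in\cE$ such that every Borel probability measure on $X$ has a conull Borel set $Y$ with $E|Y\in\cC$. If $\cC$ is the class of smooth relations then $\cC^m=\cC$. If $\cC$ is the class of hyperfinite relations, the members of $\cC^m$ are called \defn{measure-hyperfinite}.

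\begin{theorem}\label{thm:measure}
Let $\cC\subseteq\cE$ contain the smooth relations and be closed downwards under Borel reducibility. The following are equivalent:
\begin{enumerate}
\item[(i)] $\cC^m$ has a criterion.
\item[(ii)] $\cC^m$ is either the class of smooth relations or all of $\cE$.
\end{enumerate}
\end{theorem}

This is a consequence of a Borel theorem about arbitrary classes. Call $E\in\cE$ a \defn{tower relation} if for some countable ordinal $\alpha$ there are Borel equivalence relations
\[
F_0\subseteq F_1\subseteq\dots\subseteq F_\beta\subseteq\dots\subseteq F_\alpha=E
\]
such that $F_0$ is hyperfinite, each $F_{\beta+1}$-class contains at most two $F_\beta$-classes, and $F_\lambda=\bigcup_{\beta<\lambda}F_\beta$ for limit $\lambda$. Let $\cH$ be the class of aperiodic treeable tower relations. Every member of $\cH$ is measure-hyperfinite (see Lemma~\ref{lm:tower}). The main result of this paper is the following.

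\begin{theorem}\label{thm:main}
Let $\cC\subseteq\cE$ be any class that has a criterion.
\begin{enumerate}
\item[(a)] If $\cH\subseteq\cC$, then $\cC$ contains every aperiodic $E\in\cE$.
\item[(b)] If $\cC$ contains the compressible members of $\cH$, then $\cC$ contains every compressible $E\in\cE$, as well as a relation that is not compressible.
\end{enumerate}
\end{theorem}

So the question of Chen and Kechris has a negative answer for \emph{every} elementary class, other than $\cE$, that contains the treeable relations. Examples are the classes of relations structurable by contractible $n$-dimensional complexes (see \cite[Section~3.1]{CK}). Nor is there a criterion for any class that contains the measure-hyperfinite relations and omits an aperiodic relation, or for any class between the compressible treeable relations and the compressible relations.

One would like to replace $\cC^m$ by $\cC$ in Theorem~\ref{thm:measure}. We do not prove this outright. We reduce it to the following statement:
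\begin{enumerate}
\item[(U)] Every treeable $E\in\cE$ which is the union of an increasing sequence of hyperfinite Borel equivalence relations is hyperfinite.
\end{enumerate}
This is the treeable case of the union problem of \cite{DJK}. As far as we know it is open; see \cite{CJMST,FSV,GMRS,NV} for recent related work. It implies that $\cH$ is just the class of aperiodic hyperfinite relations.

\begin{theorem}\label{thm:borel}
Let $\cC\subseteq\cE$ contain the smooth relations and be closed downwards under Borel reducibility. Assume either that $\cH\subseteq\cC$ or that \textup{(U)} holds. Then $\cC$ has a criterion iff it is the class of smooth relations or all of $\cE$.
\end{theorem}

In particular, a criterion for hyperfiniteness would yield a treeable counterexample to the union problem.

All of these results come from one family of structures. Let $\LO$ be the standard Borel space of linear orders on $\bN$ and let $\WO\subseteq\LO$ be the set of wellorders. For a countable structure $\bA$ with Scott sentence $\sigma_\bA$, put $\cE_\bA:=\cE_{\sigma_\bA}$, and call its members \defn{$\bA$-structurable}.

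\begin{theorem}\label{thm:family}
There are structures $\bA_L$ on $\bN$, for $L\in\LO$, such that both $\bA_L$ and the closed group $\Aut(\bA_L)$ are Borel functions of $L$, and:
\begin{enumerate}
\item[(a)] if $L\in\WO$, then $\cE_{\bA_L}\subseteq\cH$;
\item[(b)] if $L\notin\WO$, then every aperiodic $E\in\cE$ is $\bA_L$-structurable.
\end{enumerate}
\end{theorem}

This excludes more than criteria. By Theorem~\ref{thm:CK}, all $\bA$-structurable relations are smooth iff $\Aut(\bA)$ has a finite orbit, which is a Borel condition on the group. If $\cC$ contains $\cH$ and omits an aperiodic relation, then no analytic condition on $\Aut(\bA)$ is equivalent to $\cE_\bA\subseteq\cC$ (see Corollary~\ref{cor:groups}).

Several ideas in the proof have earlier sources. The passage from wellorders to an illfounded order is the classical argument behind the undefinability of wellorder in $\Loo$ \cite{LE}. Transfinite hierarchies like that of Section~\ref{sec:ultra} appear in Kechris's work on the amenability of scattered orders \cite{Kam}, and in the proofs that the Polish groups with a complete left-invariant metric do not form a Borel class \cite{Ma,AP}. The treeing in Section~\ref{sec:trees} is the usual one for free products (cf.\ \cite{G,JKL}). Proposition~\ref{prop:sharp} is a variant, with colors taken from a fiber space, of the random graph case of a theorem of Marks \cite[Theorem~1.11]{CK}.

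\medskip
\textbf{(B)} Section~\ref{sec:prelims} collects the standard facts that we use. In Section~\ref{sec:hidden} we show that a structure with an auxiliary sort can be coded on the classes of an aperiodic relation, even in the presence of an invariant probability measure. Sections~\ref{sec:trees} and~\ref{sec:ultra} construct two families of such structures. For wellorders, the first forces treeability and the second forces the existence of a tower. For other linear orders, neither imposes any restriction. Section~\ref{sec:criteria} proves the theorems above, and Section~\ref{sec:problems} records what remains open.

\section{Preliminaries}
\label{sec:prelims}

We follow the notation of \cite{CK}. The Lusin--Novikov uniformization theorem \cite[18.10]{K} is used freely, both to make Borel choices from countable sets and to quantify over them.

\subsection{Interpretations}

If $\tau\to_I\sigma$, then $\cE_\sigma\subseteq\cE_\tau$, since the defining formulas can be applied in each equivalence class. By Scott's theorem, the relations on a countable structure $\bA$ that are $\Loo$-definable without parameters are exactly the $\Aut(\bA)$-invariant ones. Hence
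\begin{equation}\label{eq:invariant}
\tau\to_I\sigma_\bA\iff\text{the universe of $\bA$ carries an $\Aut(\bA)$-invariant model of $\tau$}.
\end{equation}

We write $\bA\sqcup\bB$ for the disjoint union of two structures, taken in disjoint languages and with a unary predicate for the universe of $\bA$. Its automorphism group is $\Aut(\bA)\times\Aut(\bB)$.

\subsection{Countable Borel equivalence relations}

A \defn{complete section} for $(X,E)\in\cE$ is a Borel set $Y$ meeting every class; in that case $E\le_B E|Y$. We need the following facts.

\begin{enumerate}
\item[(F1)] Hyperfiniteness and treeability pass to Borel subequivalence relations and downwards under $\le_B$ \cite[1.3, 3.3]{JKL}.
\item[(F2)] The union of an increasing sequence of smooth relations in $\cE$ is hyperfinite \cite[5.1]{DJK}.
\item[(F3)] If $F\subseteq E$ is hyperfinite and each $E$-class contains finitely many $F$-classes, then $E$ is hyperfinite \cite[1.3]{JKL}.
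\item[(F4)] The union of an increasing sequence of hyperfinite relations is measure-hyperfinite (Dye, Krieger; see \cite[6.11]{KM}).
\item[(F5)] If $(X,E)$ is aperiodic, then $X$ can be partitioned into countably infinitely many complete sections. (This is a standard consequence of the marker lemma \cite[6.7]{KM}.)
\item[(F6)] There is a Borel map $\chi$ from the finite nonempty subsets of $E$-classes to $\bN$ which takes different values on distinct intersecting sets \cite[7.3]{KM}.
\item[(F7)] If $E$ is not smooth, then every hyperfinite relation Borel reduces to $E$, and there is a Borel probability measure such that $E$ is not smooth on any conull Borel set (the Glimm--Effros dichotomy; see \cite{DJK}).
\item[(F8)] $E$ is compressible iff $E\cong_B E\times I_\bN$, where $I_S:=S\times S$ \cite[2.5]{DJK}, iff $E$ has no invariant probability measure \cite{N}.
\item[(F9)] A free Borel action of the free group $\bF_2$ that preserves a probability measure does not generate a measure-hyperfinite relation \cite[1.7]{JKL}.
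\end{enumerate}

\begin{lemma}\label{lm:tower}
Tower relations are measure-hyperfinite, and they are closed downwards under $\le_B$ in $\cE$. If \textup{(U)} holds, then every treeable tower relation is hyperfinite.
\end{lemma}
\begin{proof}
Let $(F_\beta)_{\beta\le\alpha}$ be a tower and let $\mu$ be a probability measure. By induction, each $F_\beta$ is hyperfinite on a $\mu$-conull Borel set. At successors this follows from (F3). At limits, intersect the countably many conull sets found so far and apply (F4).

The preimage of a tower under a Borel reduction is a tower, by (F1). Finally, if $F_\alpha$ is treeable then so is each $F_\beta$, and induction using (F3) and (U) shows that each $F_\beta$ is hyperfinite.
\end{proof}

\section{Structures with a hidden sort}
\label{sec:hidden}

In this section, $\bM$ is a relational structure with two countably infinite sorts, the \defn{visible} sort $A$ and the \defn{hidden} sort $V$.

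\subsection{Bundles}

Let $(X,E)\in\cE$ be aperiodic. As in \cite[Appendix~A]{CK}, a \defn{fiber space} over $E$ consists of $(U,P)\in\cE$ and a countable-to-one Borel surjection $p:U\to X$ which maps each $P$-class bijectively onto an $E$-class. For an $E$-class $C$, let $V_C$ be the set of $P$-classes contained in $p^{-1}(C)$. Thus for $x\in C$, each $v\in V_C$ contains exactly one point of $p^{-1}(x)$.

An \defn{$\bM$-bundle} on $E$ is a fiber space together with, for each $E$-class $C$, a structure $\bM_C\cong\bM$ with visible sort $C$ and hidden sort $V_C$. We require that for each relation symbol $R$, the set of tuples $(x_1,\dots,x_k,u_1,\dots,u_l)$ which lie over a single class $C$ and satisfy
\[
R^{\bM_C}(x_1,\dots,x_k,[u_1]_P,\dots,[u_l]_P)
\]
is Borel.

\subsection{Coding the hidden sort}

Let $B$ be a countably infinite set. A coloring $c:[B]^2\to V$ of its two-element subsets is \defn{generic} if for every finite nonempty $F\subseteq B$ and every $g:F\to V$, there is $b\in B\setminus F$ with $c\{z,b\}=g(z)$ for all $z\in F$. Generic colorings exist, by the usual construction of the random graph, and they are surjective.

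Given such a $c$, let $\bM^\sharp$ be the one-sorted structure on $A\sqcup B$ with the following relations:
\begin{itemize}
\item a unary predicate for $A$;
\item the $4$-ary relation $c\{b_1,b_2\}=c\{b_3,b_4\}$, written $(b_1,b_2)\approx(b_3,b_4)$;
\item for each relation of $\bM$, its pullback along $c$, in which each hidden argument $v$ is replaced by two arguments $b,b'$ with $c\{b,b'\}=v$.
\end{itemize}

\begin{lemma}\label{lm:sharp}
Up to isomorphism, $\bM^\sharp$ depends only on the isomorphism type of $\bM$. Moreover, let $\bar a,\bar a'$ be tuples from $A$ and let $\bar b,\bar b'$ be injective tuples from $B$, of matching lengths. Then $(\bar a,\bar b)$ and $(\bar a',\bar b')$ lie in the same $\Aut(\bM^\sharp)$-orbit iff
\[
(\bar a,(c\{b_i,b_j\})_{i<j})\quad\text{and}\quad(\bar a',(c\{b'_i,b'_j\})_{i<j})
\]
lie in the same $\Aut(\bM)$-orbit.
\end{lemma}
\begin{proof}
Let $f:\bM\to\bM'$ be an isomorphism, and let $c,c'$ be generic colorings of $B,B'$ by the respective hidden sorts. Consider the finite partial injections $g$ from $B$ to $B'$ such that $c'\{g(b),g(b')\}=f(c\{b,b'\})$ for all distinct $b,b'$ in the domain. By genericity they form a back-and-forth system. So each of them extends to a bijection with the same property, and this bijection together with $f|A$ is an isomorphism $\bM^\sharp\to\bM'^\sharp$. This proves the first statement and the ``if'' direction of the second.

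Conversely, $c$ identifies $V$ with the set of $\approx$-classes, so every automorphism of $\bM^\sharp$ induces an automorphism of $\bM$.
\end{proof}

\begin{proposition}\label{prop:sharp}
Let $(X,E)\in\cE$. The following are equivalent:
\begin{enumerate}
\item[(i)] $E$ is $\bM^\sharp$-structurable.
\item[(ii)] There is a Borel partition $X=Y\sqcup Z$ such that both pieces meet each class in an infinite set and $E|Y$ carries an $\bM$-bundle.
\end{enumerate}
\end{proposition}
\begin{proof}
(i)$\implies$(ii): Let $Y$ be the set defined by the unary predicate and let $Z:=X\setminus Y$. For each class $C$, the set $C\cap Y$ and the $\approx$-classes of pairs from $C\cap Z$ form a copy of $\bM$. Choose Borel maps $q_n:Y\to Z^2$ such that $(q_n(y))_n$ lists the pairs of distinct points of $[y]_E\cap Z$. Put
\[
U:=\{(y,n)\mid q_m(y)\not\approx q_n(y)\text{ for all }m<n\},\qquad p(y,n):=y,
\]
and let $(y,n)\mathrel P(y',n')$ iff $y\mathrel Ey'$ and $q_n(y)\approx q_{n'}(y')$. The $P$-classes over $C\cap Y$ correspond to the $\approx$-classes in $C$, so we obtain an $\bM$-bundle.

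(ii)$\implies$(i): For an $E$-class $C$, write $V_C$ for the hidden sort over $C\cap Y$. It is enough to find generic colorings $c:[C\cap Z]^2\to V_C$ which lift to a single Borel map into $U$. Choose Borel maps $u_n:Z\to U$ such that for $z\in C\cap Z$, the classes $v_n(z):=[u_n(z)]_P$ enumerate $V_C$. By (F5), partition $Z$ into complete sections $Z_0,Z_1,\dots$, and say that the points of $Z_m$ have \emph{height} $m$. Fix a Borel linear order on $Z$ and a map $\chi$ as in (F6).

A \emph{request} is a pair $\rho=(F,\bar n)$, where $F=\{z_1<\dots<z_k\}$ is a nonempty subset of some $C\cap Z$ and $\bar n\in\bN^k$. Fix an injection $\kappa:\bN\times\bN^{<\bN}\times\bN\to\bN$ with $\kappa(i,\bar n,h)>h$. Choose in a Borel way a point $w(\rho)\in C\cap Z$ of height $\kappa(\chi(F),\bar n,h)$, where $h$ is the greatest height of a point of $F$. Put
\[
c\{z_i,w(\rho)\}:=v_{n_i}(z_1)\qquad(1\le i\le k).
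\]

No pair is colored by two different requests. Indeed, suppose that $\rho=(F,\bar n)$ and $\rho'=(F',\bar n')$ color the same pair. Its higher point is $w(\rho)=w(\rho')$, so $\chi(F)=\chi(F')$ and $\bar n=\bar n'$. Its lower point lies in $F\cap F'$, so $F=F'$.

Give each remaining pair $\{z<z'\}$ of equivalent points the color $v_0(z)$. Every function $F\to V_C$ is described by some request, so the resulting colorings are generic.
\end{proof}

\subsection{Tame families}

Let $(\bM_L)_{L\in\LO}$ be a family of one- or two-sorted structures with a fixed language and fixed countably infinite sorts. It is \defn{tame} if $L\mapsto\bM_L$ is Borel and, for any two finite tuples, the set of $L$ for which they lie in the same $\Aut(\bM_L)$-orbit is Borel. The second condition says that $L\mapsto\Aut(\bM_L)$ is Borel for the Effros Borel structure. We also allow a sort to be an infinite subset of a fixed countable set that depends on $L$ in a Borel way, since it can then be enumerated in a Borel way.

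Constant families are tame, and so is the disjoint union of two tame one-sorted families. If $(\bM_L)_L$ is tame and two-sorted, then $(\bM_L^\sharp)_L$ is tame by Lemma~\ref{lm:sharp}, provided that we use the same coloring for all $L$.

\begin{lemma}\label{lm:overspill}
Let $(\bA_L)_{L\in\LO}$ be a tame one-sorted family and let $\tau$ be a theory. If $\tau\to_I\sigma_{\bA_L}$ for all $L\in\WO$, then $\tau\to_I\sigma_{\bA_L}$ for some $L\notin\WO$.
\end{lemma}
\begin{proof}
By tameness, the set of pairs $(L,\bB)$ such that $\bB$ is an $\Aut(\bA_L)$-invariant model of $\tau$ is Borel. By \eqref{eq:invariant}, its projection is $\{L\mid\tau\to_I\sigma_{\bA_L}\}$. This set is therefore analytic, whereas $\WO$ is not \cite[27.12]{K}.
\end{proof}

\section{Nested trees}
\label{sec:trees}

In this section $L$ is a linear order on a subset of $\bN$, possibly empty.

\subsection{The structures \texorpdfstring{$\bT_L$}{T(L)}}
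\label{sec:forest}

An \defn{$L$-forest} consists of a countably infinite set $A$ and a countable acyclic graph $V$, with the following additional data.
\begin{enumerate}
\item[(T1)] Every edge has a label in $A$, and every vertex has a label in $A\sqcup L$.
\item[(T2)] One component of $V$ is the \defn{top tree}, and $v\mapsto T_v$ is a bijection from the vertices labeled in $L$ onto the other components. From any component, one reaches the top tree by passing finitely many times from $T_v$ to the component containing $v$.
\item[(T3)] Say that every label in $A\sqcup L$ is \defn{allowed} in the top tree, and that the labels allowed in $T_v$ are the elements of $A$ and the elements of $L$ strictly below the label of $v$. Every vertex $w$ has a label allowed in its component. Moreover, for each $a\in A$ and each label $\lambda$ allowed there, infinitely many neighbors of $w$ are labeled $\lambda$ and are joined to $w$ by an edge labeled $a$.
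\end{enumerate}
We regard this as a structure with visible sort $A$ and hidden sort $V$. Its relations are ``$v,w$ are joined by an edge labeled $a$'', ``$v$ is labeled $a$'', ``$w\in T_v$'', and, for each $\ell\in\bN$, ``$v$ is labeled $\ell$''.

A finite set $F\subseteq A\sqcup V$ is \defn{closed} if its intersection with each component is connected or empty, it contains $v$ whenever it meets $T_v$, and it contains all labels in $A$ of its vertices and of the edges between them. Every finite set is contained in a closed one. To see this, treat the relevant components in order of decreasing distance from the top tree, each time taking the convex hull in $T_v$ and adding $v$. Then take the convex hull in the top tree and add the labels.

\begin{lemma}\label{lm:forest}
Every isomorphism between closed subsets of two $L$-forests extends to an isomorphism of the forests. In particular, any two $L$-forests are isomorphic.
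\end{lemma}
\begin{proof}
First extend the map on the visible sorts to a bijection $f$. Now consider the finite partial injections $g$ between the hidden sorts with the following properties: the domain and range satisfy the first two closure conditions; adjacency and the relation $w\in T_v$ are preserved in both directions; and labels are transported by $f$ on $A$ and by the identity on $L$. The given map on vertices is of this kind. Such a $g$ matches the top trees, and it matches $T_v$ with $T_{g(v)}$ for $v$ in its domain. We check that these maps form a back-and-forth system.

By (T2), any vertex can be brought into the domain by finitely many steps of two kinds. The first adds a neighbor $w'$ of a vertex $w$ in the domain. Then $w$ is the only neighbor of $w'$ in the domain. By (T3), $g(w)$ has a neighbor outside the range with the required vertex and edge labels, and $g(w)$ is its only neighbor in the range.

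The second kind of step adds a first vertex to the top tree, or to a tree $T_v$ with $v$ in the domain. The corresponding tree on the other side misses the range, and by (T3) it has a vertex with the required label. Extending the range is symmetric.
\end{proof}

To construct an $L$-forest over a given set $A$, we take as vertices certain finite words in the alphabet $(A\times(A\sqcup L)\times\bN)\cup\{*\}$. They are generated as follows.
\begin{itemize}
\item The empty word is a vertex, the \defn{root} of the top tree.
\item If $w$ is a vertex, $a\in A$, $n\in\bN$, and $\lambda$ is allowed in the component of $w$, then $w^\frown(a,\lambda,n)$ is a vertex. It is labeled $\lambda$ and is joined to $w$ by an edge labeled $a$.
\item If $w$ is a vertex labeled in $L$, then $w^\frown{*}$ is a vertex, the \defn{root} of $T_w$.
\end{itemize}
This leaves only the labels of the roots unspecified. Any rule that gives each root an allowed label, as it is generated, produces an $L$-forest.

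Fix a countably infinite set $A$ and a point $a_0\in A$. Let $\bT_L$ be the $L$-forest obtained by labeling every root $a_0$.

\begin{corollary}\label{cor:forest-tame}
The family $(\bT_L)_{L\in\LO}$ is tame.
\end{corollary}
\begin{proof}
The construction is Borel in $L$. By Lemma~\ref{lm:forest}, two tuples lie in the same orbit iff one is sent to the other by an isomorphism between closed sets. Closed sets are finite, so this is a Borel condition on $L$.
\end{proof}

\subsection{Bundles of forests}

\begin{proposition}\label{prop:forest}
Let $(X,E)\in\cE$ be aperiodic.
\begin{enumerate}
\item[(a)] If $L$ is a wellorder and $E$ carries a $\bT_L$-bundle, then $E$ is treeable.
\item[(b)] If $L$ is not a wellorder, then $E$ carries a $\bT_L$-bundle.
\end{enumerate}
\end{proposition}
\begin{proof}
(a): We use induction on the order type of $L$. Let $(U,P,p)$ be the fiber space of the bundle, so that the vertices of the forests are the $P$-classes. We first show that $P$ is treeable. Let $U'$ be the union of the vertices labeled by points of $X$, and for $\ell\in L$ let $U_\ell$ be the union of the vertices labeled $\ell$. These sets form a countable $P$-invariant Borel partition of $U$.

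The relation $P|U'$ is smooth, hence treeable: from a vertex labeled $x$, select its unique point over $x$.

Now let $v\subseteq U_\ell$ be a vertex over the class $C$. Let $W_v$ be the least set of vertices which contains $T_v$, and contains $T_w$ for each of its members $w$ labeled in $L$. Then $(C,W_v)$ is an $L_{<\ell}$-forest with top tree $T_v$, where $L_{<\ell}$ is the initial segment of $L$ below $\ell$. Identify $C$ with the $P$-class $v$ by means of $p$. These forests then make up a $\bT_{L_{<\ell}}$-bundle on $P|U_\ell$. Its fiber space is
\[
\{(u,u')\in U_\ell\times U\mid p(u)=p(u')\text{ and }[u']_P\in W_{[u]_P}\},
\]
with the restriction of $P\times P$ and the first projection. By the induction hypothesis, $P|U_\ell$ is treeable.

So $P$ has a Borel treeing. Let $U_{\mathrm{top}}$ be the union of the vertices of the top trees. Restrict the treeing to $U_{\mathrm{top}}$, and add an edge between $u$ and $u'$ whenever $p(u)=p(u')$ and the vertices $[u]_P,[u']_P$ are joined by an edge labeled $p(u)$. Over a class $C$, this graph is obtained from the top tree by replacing each vertex with a tree and each edge with exactly one edge. It is therefore a tree. Hence the relation $p(u)\mathrel Ep(u')$ on $U_{\mathrm{top}}$ is treeable. A Borel section $X\to U_{\mathrm{top}}$ of $p$ reduces $E$ to this relation, so $E$ is treeable by (F1).

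(b): Fix $\ell_0>\ell_1>\dotsb$ in $L$. For each class $C$, carry out the construction of Section~\ref{sec:forest} with $A=C$ and the following rule. The root consisting of $k$ stars, $k\ge0$, is labeled $\ell_k$. Every other root contains a letter of the form $(a,\lambda,n)$, and it is labeled by the entry $a$ of its first such letter. These labels are allowed, so we obtain an $L$-forest, which is isomorphic to $\bT_L$ by Lemma~\ref{lm:forest}.

The rule involves no choice of points from $C$. So the set $U$ of pairs $(x,w)$, where $w$ is a vertex of the forest over $[x]_E$, is a Borel subset of the product of $X$ with the space of finite words in $(X\times(X\sqcup L)\times\bN)\cup\{*\}$. The relations of the forests are Borel as well. Put $p(x,w):=x$, and let $(x,w)\mathrel P(x',w')$ iff $x\mathrel Ex'$ and $w=w'$. This is the required bundle.
\end{proof}

\section{Ultrametrics on germs}
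\label{sec:ultra}

In this section $L\in\LO$.

\subsection{The structures \texorpdfstring{$\bU_L$}{U(L)}}

An \defn{$L$-space} is a countable nonempty set $D$ with a symmetric function $d$ from pairs of distinct points to $L$, such that:
\begin{enumerate}
\item[(D1)] of the distances between any three distinct points, two are equal and the third is strictly smaller;
\item[(D2)] for every $v\in D$ and $\ell\in L$, there is $w\in D$ with $d(v,w)=\ell$.
\end{enumerate}
By (D2), $D$ is infinite.

Our examples are of the following form. Let $D$ be a countable nonempty family of subsets of $L$, closed under finite modifications, such that $v\sd w$ has a greatest element whenever $v,w\in D$ are distinct. Then
\begin{equation}\label{eq:distance}
d(v,w):=\max(v\sd w)
\end{equation}
makes $D$ an $L$-space. Indeed, the greatest element on which three distinct members of $D$ do not all agree belongs to exactly two of their three symmetric differences, which gives (D1). For (D2), take $w:=v\sd\{\ell\}$.

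\begin{lemma}\label{lm:isometry}
Every finite partial isometry between two $L$-spaces extends to a surjective isometry.
\end{lemma}
\begin{proof}
By back-and-forth, it suffices to extend a partial isometry $g$ with finite nonempty domain $F$ to a point $v\notin F$. Choose $u\in F$ with $\ell:=d(u,v)$ least, and by (D2) choose $v'$ with $d(g(u),v')=\ell$. Let $w\in F\setminus\{u\}$. Then $d(w,u)\ne\ell$, as otherwise (D1) gives $d(w,v)<\ell$. It follows that $v'\ne g(w)$, and by (D1),
\[
d(w,v)=\max(d(w,u),\ell)=d(g(w),v').
\]
So we may send $v$ to $v'$.
\end{proof}

For sequences $r,r'\in A^\bN$, write $r=^*r'$ if $r(n)=r'(n)$ for all but finitely many $n$. A \defn{germ} in $A$ is an $=^*$-class $[r]$ that has an injective member. Two germs $[r],[r']$ are \defn{almost disjoint} if the ranges of $r$ and $r'$ have finite intersection.

An \defn{$L$-system} consists of a countably infinite set $A$ and an $L$-space $D$ whose points are pairwise almost disjoint germs in $A$. We regard it as a structure with visible sort $A$ and hidden sort the countable set $\bigcup D\subseteq A^\bN$. Its relations are ``$r(n)=a$'', for each $n\in\bN$, and ``$[r]\ne[r']$ and $d([r],[r'])=\ell$'', for each $\ell\in\bN$.

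\begin{lemma}\label{lm:system}
Let $(\bar a,\bar r)$ and $(\bar a',\bar r')$ be finite tuples of matching lengths in $L$-systems $(A,D)$ and $(A',D')$. There is an isomorphism sending the first to the second iff:
\begin{enumerate}
\item[(i)] $[r_i]\mapsto[r'_i]$ is a well-defined partial isometry; and
\item[(ii)] $a_i\mapsto a'_i$ and $r_i(n)\mapsto r'_i(n)$, for all $i$ and $n$, together define a partial injection.
\end{enumerate}
In particular, any two $L$-systems are isomorphic.
\end{lemma}
\begin{proof}
The conditions are clearly necessary. Suppose that they hold. By Lemma~\ref{lm:isometry}, extend the map in (i) to a surjective isometry $g:D\to D'$. For $\gamma\in D$, choose injective sequences $s_\gamma\in\gamma$ and $s'_\gamma\in g(\gamma)$. Call a partial injection $f$ from $A$ to $A'$ \emph{admissible} if, for some finite $\Gamma\subseteq D$, its graph has finite symmetric difference with
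\[
\{(s_\gamma(n),s'_\gamma(n))\mid\gamma\in\Gamma,\ n\in\bN\}.
\]
The map in (ii) is admissible.

Let $f$ be admissible, with witness $\Gamma$. For $\gamma\notin\Gamma$, almost disjointness shows that the domain of $f$ contains only finitely many of the points $s_\gamma(n)$, and the range only finitely many of the points $s'_\gamma(n)$. So $f$ has an admissible extension that sends $s_\gamma(n)$ to $s'_\gamma(n)$ for all large $n$. Since $D$ is infinite, it also follows that the domain and range of $f$ are coinfinite. So $f$ has an admissible extension with any given point in its domain, or in its range.

After countably many such steps we obtain a bijection $f:A\to A'$ which extends the map in (ii) and satisfies $f\circ s_\gamma=^*s'_\gamma$ for all $\gamma\in D$. Together with $r\mapsto f\circ r$, it is the desired isomorphism.
\end{proof}

Let $D_0$ be the set of finite subsets of $\bN$, with the distance \eqref{eq:distance} computed in $L$. Let $\bU_L$ be the $L$-system on $A:=D_0\times\bN$ in which $v\in D_0$ is represented by the germ of $n\mapsto(v,n)$. The sorts of $\bU_L$ do not depend on $L$, and the conditions in Lemma~\ref{lm:system} are Borel in $L$. This proves:

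\begin{corollary}\label{cor:system-tame}
The family $(\bU_L)_{L\in\LO}$ is tame.
\end{corollary}

\subsection{Bundles of systems}

\begin{proposition}\label{prop:system}
Let $(X,E)\in\cE$ be aperiodic.
\begin{enumerate}
\item[(a)] If $L\in\WO$ and $E$ carries a $\bU_L$-bundle, then $E$ is a tower relation.
\item[(b)] If $L\notin\WO$, then $E$ carries a $\bU_L$-bundle.
\end{enumerate}
\end{proposition}
\begin{proof}
(a): A Borel section of the fiber space gives a Borel map $x\mapsto r_x\in X^\bN$ such that $r_x$ belongs to the hidden sort over $[x]_E$. Identify $L$ with an ordinal $\alpha$. For $\beta\le\alpha$, put
\[
x\mathrel{F_\beta}y\iff x\mathrel Ey\ \text{ and }\ \bigl(r_x=^*r_y\text{ or }d([r_x],[r_y])<\beta\bigr).
\]
By (D1), these are Borel equivalence relations. They increase with $\beta$, they are continuous at limits, and $F_\alpha=E$. Three $F_\beta$-inequivalent points in one $F_{\beta+1}$-class would give three germs at pairwise distance $\beta$, contrary to (D1).

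It remains to see that $F_0$ is hyperfinite. Let $Q_n$ be the kernel of the Borel map $x\mapsto(r_x(k))_{k\ge n}$. Then $Q_n$ is smooth, and $Q_n\subseteq E$ because $r_x(n)\mathrel Ex$. Since $F_0$ is the increasing union of the $Q_n$, (F2) applies.

(b): Fix $\ell_0>\ell_1>\dotsb$ in $L$ and an injection $k:2^{<\bN}\to\bN$. We may assume that $X$ is a Borel subset of $2^\bN$. For $x\in X$ and an $E$-class $C$, put
\[
J(x):=\{\ell_{k(x|n)}\mid n\in\bN\},\qquad D_C:=\{J(x)\sd s\mid x\in C,\ s\in D_0\}.
\]
If $x\ne y$, then $J(x)\sd J(y)$ is infinite, so the set $J(x)\sd s$ determines the pair $(x,s)$. The symmetric difference of two distinct members of $D_C$ is contained in the union of $\{\ell_0,\ell_1,\dots\}$ and a finite set, so it has a greatest element. Thus \eqref{eq:distance} makes $D_C$ an $L$-space.

We now represent the points of $D_C$ by germs in $C$. By (F5), partition $X$ into complete sections $X_{s,t}$, indexed by $s\in D_0$ and $t\in2^{<\bN}$. Choose Borel maps $e_{s,t}:X\to X_{s,t}$ with $e_{s,t}(x)\mathrel Ex$, and put
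\[
r_{x,s}(n):=e_{s,x|n}(x).
\]
The sequence $r_{x,s}$ takes its values in distinct pieces of the partition, so it is injective. If $(x,s)\ne(x',s')$, then only finitely many pieces are visited by both $r_{x,s}$ and $r_{x',s'}$, so their germs are almost disjoint. Representing $J(x)\sd s$ by the germ of $r_{x,s}$ in $C$, we get an $L$-system on $C$. It is isomorphic to $\bU_L$ by Lemma~\ref{lm:system}.

Let $U\subseteq X\times X^\bN$ consist of the pairs $(x,r)$ such that $r$ is in the hidden sort of the system on $[x]_E$. This set and the relations of the systems are Borel. Put $p(x,r):=x$, and let $(x,r)\mathrel P(x',r')$ iff $x\mathrel Ex'$ and $r=r'$. This is the required bundle.
\end{proof}

\section{Classes with a criterion}
\label{sec:criteria}

\subsection{The Borel results}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
Put
\[
\bA_L:=\bT_L^\sharp\sqcup\bU_L^\sharp,
\]
and identify its universe with $\bN$. This family is tame by Corollaries~\ref{cor:forest-tame} and~\ref{cor:system-tame}.

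(a): Let $L\in\WO$ and let $E$ be $\bA_L$-structurable. Then $E$ is aperiodic. By Proposition~\ref{prop:sharp}, there are complete sections $Y_1,Y_2$ such that $E|Y_1$ carries a $\bT_L$-bundle and $E|Y_2$ carries a $\bU_L$-bundle. By Propositions~\ref{prop:forest}(a) and~\ref{prop:system}(a), $E|Y_1$ is treeable and $E|Y_2$ is a tower relation. Since $E$ reduces to both, (F1) and Lemma~\ref{lm:tower} give $E\in\cH$.

(b): Let $L\notin\WO$ and let $(X,E)$ be aperiodic. By (F5), partition $X$ into Borel sets $Y_1,Z_1,Y_2,Z_2$, each meeting every class in an infinite set. By Propositions~\ref{prop:forest}(b) and~\ref{prop:system}(b), $E|Y_1$ carries a $\bT_L$-bundle and $E|Y_2$ carries a $\bU_L$-bundle. Now apply Proposition~\ref{prop:sharp} on $Y_1\cup Z_1$ and on $Y_2\cup Z_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\tau$ be a criterion for $\cC$. Since $\tau\to_I\tau$, we have $\cE_\tau\subseteq\cC$.

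(a): For $L\in\WO$ we have $\cE_{\bA_L}\subseteq\cH\subseteq\cC$, so $\tau\to_I\sigma_{\bA_L}$. By Lemma~\ref{lm:overspill}, $\tau\to_I\sigma_{\bA_L}$ for some $L\notin\WO$. For this $L$, we get $\cE_{\bA_L}\subseteq\cE_\tau\subseteq\cC$, and $\cE_{\bA_L}$ is the class of all aperiodic relations.

(b): Let $\bB$ be a countable set with a free action of $\bF_2$ that has infinitely many orbits, viewed as a structure by means of the graphs of the two generators. The family $\bA'_L:=\bA_L\sqcup\bB$ is tame.

Suppose that $L\in\WO$ and that $(X,E)$ is $\bA'_L$-structurable. Then $X$ is partitioned into complete sections $Y,Z$ such that $E|Y\in\cH$ and $E|Z$ contains the orbit equivalence relation of a free Borel action of $\bF_2$ on $Z$. As above, $E\in\cH$, so $E$ is measure-hyperfinite. An $E$-invariant probability measure would give positive measure to $Z$, and its normalized restriction to $Z$ would contradict (F1) and (F9). So $E$ is compressible by (F8), and therefore $E\in\cC$.

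As in (a), it follows that $\cE_{\bA'_L}\subseteq\cC$ for some $L\notin\WO$. Let $E$ be $\bB$-structurable. Then $E$ is aperiodic, hence also $\bA_L$-structurable, so $E\times I_2$ is $\bA'_L$-structurable and belongs to $\cC$. If $E$ is compressible, then by (F8) it is $\bB$-structurable and isomorphic to $E\times I_2$, so it is itself $\bA'_L$-structurable and belongs to $\cC$. Finally, let $E$ be generated by a free Borel action of $\bF_2\times\mathbb Z$ preserving a probability measure. Then $E$ is $\bB$-structurable, and $E\times I_2$ is a member of $\cC$ that is not compressible.
\end{proof}

\begin{remark}
The proof uses only that $\cE_\tau\subseteq\cC$ and that $\tau\to_I\sigma_\bA$ for each single structure $\bA$ with $\cE_\bA\subseteq\cC$. So Theorem~\ref{thm:main} remains true if the implication $\cE_\sigma\subseteq\cC\implies\tau\to_I\sigma$ is required only for Scott sentences, which is the setting of Marks's original question.
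\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:borel}]
The smooth relations have a criterion by Theorem~\ref{thm:CK}, and a tautology is a criterion for $\cE$. Conversely, suppose that $\cC$ has a criterion and a non-smooth member. By (F7), $\cC$ contains all hyperfinite relations. So $\cH\subseteq\cC$, either by assumption or by (U) and Lemma~\ref{lm:tower}. By Theorem~\ref{thm:main}(a), every $E\in\cE$ satisfies $E\le_BE\times I_\bN\in\cC$. Hence $\cC=\cE$.
\end{proof}

\subsection{The classification modulo null sets}

\begin{proof}[Proof of Theorem~\ref{thm:measure}]
(ii)$\implies$(i) holds as in the previous proof. Assume (i). If $\cC$ is the class of smooth relations, then so is $\cC^m$, by (F7). Otherwise, again by (F7), $\cC$ contains all hyperfinite relations. Then $\cH\subseteq\cC^m$ by Lemma~\ref{lm:tower}, so $\cC^m$ contains all aperiodic relations by Theorem~\ref{thm:main}(a).

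Now let $(X,E)\in\cE$ and let $\mu$ be a Borel probability measure on $X$. There is a $(\mu\times\delta_0)$-conull Borel set $Y\subseteq X\times\bN$ with $(E\times I_\bN)|Y\in\cC$. The restriction of $E$ to the $\mu$-conull set $\{x\mid(x,0)\in Y\}$ reduces to this relation, so it is in $\cC$. Thus $\cC^m=\cE$.
\end{proof}

\subsection{Conditions on the automorphism group}

Two structures on $\bN$ with the same automorphism group are interdefinable, so they structure the same relations. For a closed subgroup $G\le S_\infty$, we may therefore write $\cE(G):=\cE_\bA$, where $\bA$ is any structure on $\bN$ with $\Aut(\bA)=G$.

\begin{corollary}\label{cor:groups}
Let $\cC\subseteq\cE$ contain $\cH$ and omit some aperiodic relation. Then $\{G\mid\cE(G)\subseteq\cC\}$ is $\mathbf\Pi^1_1$-hard in the Effros Borel space of closed subgroups of $S_\infty$. In particular, it is not analytic.
\end{corollary}
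\begin{proof}
By Theorem~\ref{thm:family}, the preimage of this set under the Borel map $L\mapsto\Aut(\bA_L)$ is the complete coanalytic set $\WO$.
\end{proof}

\section{Some open problems}
\label{sec:problems}

We have not been able to remove the hypothesis (U) from Theorem~\ref{thm:borel}. It would be enough to show that every treeable tower relation is hyperfinite.

\begin{problem}
Can one prove, without (U), that the class of hyperfinite relations has no criterion?
\end{problem}

For classes that are not closed under reducibility, the following analog of Theorem~\ref{thm:CK} is not decided by our results, even under (U). Here $E_0$ is the relation of eventual equality on $2^\bN$.

\begin{problem}
Is there a theory $\tau$ such that, for every $\sigma$, we have $\tau\to_I\sigma$ iff $E_0$ is not $\sigma$-structurable?
\end{problem}

\end{document}
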